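# A short proof of the van den Heuvel–Thomassé theorem on cyclic orderings of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel and Thomassé proved that, under the obvious rank condition, the elements of a matroid can be assigned cyclic intervals of prescribed lengths so that the elements covering each point are independent. We give a short self-contained proof. We first allow each element to occupy several intervals, and then bring these intervals together by a chain of single exchanges. The proof also gives a polynomial-time algorithm for cyclically ordering a uniformly dense matroid whose size and rank are coprime.

## 1. Introduction

Throughout, $M$ is a matroid with finite ground set $E$ and rank function $r$. An *interval* of $\mathbb Z_D$ is a set $\{x,x+1,\dots,x+\ell-1\}$ with $0\le \ell\le D$. We write $\omega(A)=\sum_{e\in A}\omega(e)$.

**Theorem 1** (van den Heuvel and Thomassé [5]). *Let $\omega:E\to\mathbb Z_{\ge0}$ and let $D$ be a positive integer. The following are equivalent.*

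**(a)** *There are intervals $T_e\subseteq\mathbb Z_D$ with $|T_e|=\omega(e)$ such that $\{e\in E: x\in T_e\}$ is independent for every $x\in\mathbb Z_D$.*

**(b)** *$\omega(A)\le D\,r(A)$ for every $A\subseteq E$.*

**Previous work.** This is the main theorem of [5], where it appears as Theorem 2.1 and, in an equivalent rational form, as Theorem 1.5 (arXiv numbering). If the sets $T_e$ need not be intervals, it is the weighted form of Edmonds' covering theorem [3].

Theorem 1 implies that circular arboricity equals fractional arboricity. It also settles the cyclic ordering conjecture of Kajitani, Ueno and Miyano [6] when $|E|$ and $r(E)$ are coprime. That conjecture is further known for sparse paving matroids [2], paving matroids [7], and split matroids that decompose into disjoint bases [1].

To my knowledge, the original proof is the only published proof of Theorem 1. It uses induction on $|E|$, with separate reductions for weights $0$ and $D$. It chooses a placement of the intervals that is maximal in a closure order, and runs an infinite sequence of "pushes" under a fairness rule. Five claims about the periodic part of this sequence produce a flat. Solutions for the restriction to this flat and for its contraction are then combined.

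**What is new.** The original proof keeps each $T_e$ an interval and works towards independence. We keep independence and work towards intervals.

The key observation is that rotating a whole cyclic sequence of independent sets by one step is harmless. We perform only part of this rotation, so that one piece of $T_e$ gains on another. Each piece moves at most once in the process, so termination is immediate. Moving intervals forward by one step is an idea from [5], but we need no induction on the matroid, minors, closure order, fairness rule or analysis of an infinite process.

Section 2 contains the entire proof, including the required form of Edmonds' theorem. It uses only three basic facts:

- The rank function is submodular.
- Deleting $e$ from a set $X\ni e$ lowers its rank by one if $e$ lies in no circuit contained in $X$, and otherwise leaves the rank unchanged.
- Adding an element to an independent set creates at most one circuit.

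Section 3 turns the proof into an algorithm that is polynomial in $|E|$ and $D$; no such bound is given in [5]. The appendix gives a second, independent short proof that stays closer to [5].

## 2. The proof

A *schedule* is a family $I=(I_x)_{x\in\mathbb Z_D}$ of independent sets such that each $e\in E$ lies in exactly $\omega(e)$ of them. We say that $e$ *occupies* the set $\{x:e\in I_x\}$. Thus (a) asks for a schedule in which every element occupies an interval.

Every schedule satisfies $\omega(A)=\sum_x|A\cap I_x|\le D\,r(A)$, so (a) implies (b). The converse follows from the next two lemmas. The first is Edmonds' theorem, which we prove by the deletion method of Rado's proof of Hall's theorem [8].

**Lemma 2.** *If* (b) *holds, then a schedule exists.*

*Proof.* Choose sets $I_x\subseteq E$ with $\sum_x|I_x|$ minimum subject to
$$\rho(A):=\sum_x r(A\cap I_x)\ \ge\ \omega(A)\qquad\text{for all }A\subseteq E.$$
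This is possible because, by (b), the choice $I_x=E$ satisfies these inequalities. Call $A$ *tight* if $\rho(A)=\omega(A)$. Since $\rho-\omega$ is nonnegative and submodular, intersections of tight sets are tight.

Suppose that $e$ lies in $k\ge1$ of the sets $I_x$. Deleting $e$ from any one of them would violate an inequality. So for each such $x$ there is a tight set $A_x\ni e$ such that $e$ lies in no circuit contained in $A_x\cap I_x$. The intersection $A$ of these $k$ sets is tight, and deleting $e$ lowers the rank of each of the $k$ corresponding sets $A\cap I_x$. Hence
$$k=\rho(A)-\rho(A-e)\le\omega(A)-\omega(A-e)=\omega(e).$$
Summing over $e$ gives the first inequality in
$$\sum_x|I_x|\le\omega(E)\le\rho(E)=\sum_x r(I_x)\le\sum_x|I_x|.$$
Equality holds throughout. So each $I_x$ is independent, and each $e$ lies in exactly $\omega(e)$ of them. ∎

**Lemma 3.** *If a schedule exists, then there is one in which every element occupies an interval.*

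*Proof.* A *run* of an element is a maximal nonempty interval in the set it occupies. Take a schedule $I$ with the fewest runs in total, and suppose that some element $e$ has two distinct runs $R,R'$. Among all such choices of $I,e,R,R'$, minimize the forward distance $d$ from the last point of $R$ to the last point of $R'$.

We modify a copy $J$ of $I$. During the modification, "run" always means a run of the unchanged schedule $I$. Start with $(f,S)=(e,R)$.

1. Let $x$ be the point just after the run $S$ of $f$, so that $f\in I_{x-1}\setminus I_x$. Add $f$ to $J_x$.
2. If $J_x$ is still independent, delete $e$ from $J$ at the first point of $R$, and stop.
3. Otherwise $J_x$ contains a unique circuit. As $I_{x-1}$ is independent, this circuit has an element $g\notin I_{x-1}$. Delete $g$ from $J_x$, which restores independence. Everything ever added to $J_x$ comes from $I_{x-1}$, so $g\in I_x\setminus I_{x-1}$. That is, $x$ is the first point of a run $S'$ of $g$. If $g=e$, stop. Otherwise return to step 1 with $(f,S)=(g,S')$.

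An element deleted from $J_x$ in step 3 lies outside $I_{x-1}$, so it is never put back. Hence no run occurs twice as $S'$, and the procedure stops. Its net effect is as follows:

- $R$ gains one point at its end;
- one run of $e$, possibly $R$, loses its first point;
- some runs of other elements are shifted forward by one step.

So $J$ is a schedule, and no run has been split. If a run has vanished or two runs have merged, then $J$ has fewer runs than $I$. Otherwise the runs of $J$ are exactly the modified runs of $I$. In that case the last point of $R$ has advanced and that of $R'$ has not, so $d$ has decreased. Both cases contradict our choice. ∎

This completes the proof of Theorem 1.

## 3. Consequences

**The rational form.** Suppose that the weights are nonnegative rationals, and that $\omega(A)\le c\,r(A)$ for all $A$, where $c>0$ is rational. Let $q$ be a common denominator of $c$ and the weights. Apply Theorem 1 to $q\omega$ and $D=qc$, and replace each $x\in\mathbb Z_D$ by the arc $[x/q,(x+1)/q)$ of the circle $\mathbb R/c\mathbb Z$. Each $e$ receives a half-open arc of length $\omega(e)$, and the elements covering any point are independent.

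Conversely, given such arcs, at most $r(A)$ elements of $A$ cover each point, and integration gives $\omega(A)\le c\,r(A)$. This proves Theorem 1.5 of [5]. For a loopless matroid, the case $\omega\equiv1$ says that the circular arboricity equals $\max_{A\ne\varnothing}|A|/r(A)$.

**Corollary 4.** *Given an independence oracle and an instance satisfying* (b), *intervals as in* (a) *can be found in time polynomial in $|E|$ and $D$.*

*Proof.* Put $W=\omega(E)\le D|E|$. Replace each $e$ by $\omega(e)$ parallel copies. Edmonds' polynomial-time matroid partition algorithm [3, 4] partitions the copies into $D$ independent sets, which gives a schedule. It has at most $W$ runs.

While some element has two runs $R,R'$, apply the procedure of Lemma 3 repeatedly, following this pair until the total number of runs drops. This takes at most $D$ applications, since $d<D$ decreases whenever the number of runs does not. So there are at most $DW$ applications in all. Each makes at most $W$ additions, and each addition needs at most $r(E)+1$ independence tests. ∎

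The existence statement in the next corollary, and its deduction from Theorem 1, are due to [5]. Corollary 4 adds the time bound.

**Corollary 5.** *Let $n=|E|$ and $k=r(E)$ be coprime positive integers, and suppose that $k|A|\le n\,r(A)$ for all $A\subseteq E$. Then one can find, in polynomial time, a cyclic ordering of $E$ in which every $k$ consecutive elements form a base.*

*Proof.* Apply Corollary 4 with $\omega\equiv k$ and $D=n$. The $n$ independent sets $I_x=\{e:x\in T_e\}$ have total size $nk$, so all are bases. If $s_x$ intervals start at $x$, then
$$0=|I_x|-|I_{x-1}|=s_x-s_{x-k}.$$
Since $k$ generates $\mathbb Z_n$, all $s_x$ are equal, and hence equal to $1$. Order the elements by their starting points. The sets of $k$ consecutive elements are then the bases $I_x$. ∎

## Appendix. A second short proof

This proof of (b) ⇒ (a) uses the pushes of [5] and does not use Section 2. It shows that pushes alone can turn *any* placement of the intervals into a solution.

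Discard the elements of weight $0$. By (b), the remaining weights are at most $D$. A *placement* is a map $\phi:E\to\mathbb Z_D$, and we put
$$E_\phi(x)=\bigl\{e: x\in\{\phi(e),\dots,\phi(e)+\omega(e)-1\}\bigr\}.$$
If $\phi(e)=x$ and $e$ lies in a circuit contained in $E_\phi(x)$, we may *push $e$ from $x$*, changing $\phi(e)$ to $x+1$.

Pushes define a finite digraph on the placements. From any placement we can reach a strongly connected component $K$ that no push leaves. Let $N_x$ be the union of all circuits contained in at least one of the sets $E_\phi(x)$ with $\phi\in K$.

**(i)** *For every $\phi\in K$, the set $E_\phi(x)\cap N_x$ spans $N_x$.*

A push can remove from this set only an element of one of its circuits, so its span never shrinks. By strong connectivity, the span is the same for all $\phi\in K$. Every element of $N_x$ belongs to the set for some $\phi\in K$, which proves (i).

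**(ii)** *$N_{x+1}\subseteq N_x$.*

Let $C\subseteq E_\phi(x+1)$ be a circuit, where $\phi\in K$. Any $g\in C\setminus E_\phi(x)$ starts at $x+1$ and can be pushed. Further pushes then lead back to $\phi$, and one of them must push $g$ from $x$. So $g\in N_x$, and therefore $C\subseteq E_\phi(x)\cup N_x$.

Suppose that $e\in C\setminus N_x$. Then $e\in E_\phi(x)$. By (i), the set $E_\phi(x)-e$ spans $C-e$, and hence spans $e$. So $e$ lies in a circuit contained in $E_\phi(x)$, contrary to $e\notin N_x$. This proves (ii).

Going round the cycle, (ii) shows that all $N_x$ equal one set $N$. For $\phi\in K$, (b) and (i) give
$$\sum_x|E_\phi(x)\cap N|=\omega(N)\le D\,r(N)=\sum_x r\bigl(E_\phi(x)\cap N\bigr).$$
So each $E_\phi(x)\cap N$ is independent. This set contains every circuit of $E_\phi(x)$, so $E_\phi(x)$ is independent. ∎
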